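\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Bl}{\mathcal{B}^l}
\newcommand{\Tl}{\mathcal{T}^l}
\newcommand{\Fl}{\mathcal{F}^l}
\newcommand{\bo}{{\bar\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\begin{document}

\title[Slope stability and limit tilt stability]{A short proof of the comparison between slope stability and limit tilt stability on a product elliptic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=C\times S$, with $C$ an elliptic curve. When $S$ is a K3 surface of Picard rank 1, Lo proved that the relative Fourier-Mukai transform matches slope stability with limit tilt stability, up to corrections in codimension 2. We derive this theorem from a single inequality and its equality case. We also give a short proof that limit tilt stability has the Harder-Narasimhan property. Both proofs work for every smooth projective surface $S$.
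\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fourier-Mukai transform of a slope stable sheaf is in general a complex, and one would like to know in what sense this complex is stable. On elliptic fibrations, answers for special classes of sheaves have led to identifications between moduli spaces \cite{Bri98,BM}. For a product elliptic threefold, Lo \cite{Lo1} found an answer that places no restriction on Chern classes. The relevant notion is a limit of the tilt stability of Bayer-Macr\`i-Toda \cite{BMT}, taken as the polarisation moves to infinity along a hyperbola.

This article gives a short proof of Lo's theorem, starting from the definitions.

\subsection{Main results}

Let $C$ be an elliptic curve, let $S$ be a smooth projective surface with an ample divisor $H_S$, and put $X=C\times S$. Let $H$ be the class of $\{\mathrm{pt}\}\times S$ and $D$ the pullback of $H_S$. The Poincar\'e bundle of $C$ defines an autoequivalence $\Phi$ of $D^b(X)$. We write $W_{i,X}$ for the category of sheaves whose transform is concentrated in degree $i$, and $\ch_{10}$ for the degree on the fibers of $X\to S$.

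Fix $\alpha>0$. Limit tilt stability, or $\nu^l$-stability, is defined using the polarisations $\omega=tH+sD$ with $ts=\alpha$ and $s\to\infty$. It is a notion of stability on a heart $\Bl=\langle\Fl[1],\Tl\rangle$, which we recall in Section \ref{sec:limit}.

\begin{introthm}
Let $\alpha,\lambda>0$ be real numbers and $\bo=\frac{\lambda}{\alpha}H+\lambda D$.
\begin{itemize}
\item[(A)] If a torsion-free sheaf $E$ is $\mu_\bo$-stable and $\Hom(W_{0,X}\cap\Coh^{\le1}(X),E[1])=0$, then $\Phi E[1]$ belongs to $\Bl$ and is $\nu^l$-stable.
\item[(B)] Let $F\in\Bl$ be $\nu^l$-semistable with $\ch_{10}(F)\ne0$, and let $0\to F'\to F\to F''\to0$ be the exact sequence in $\Bl$ with $F'\in\langle\Fl[1],W_{0,X}\rangle$ and $F''\in W_{1,X}\cap\Tl$. Then $\Phi F'$ is a $\mu_\bo$-semistable torsion-free sheaf, and $\Phi F''[1]\in W_{0,X}\cap\Coh^{\le1}(X)$.
\end{itemize}
\end{introthm}

When $S$ is a K3 surface with $\mathrm{Pic}(S)=\mathbb Z H_S$, this is \cite[Theorem 5.1]{Lo1}. In Theorem \ref{thm:HN} we also recover the other principal result of \cite{Lo1}, the Harder-Narasimhan (HN) property of $\nu^l$-stability.

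\subsection{Idea of the proofs}

Suppose $F\in\Bl$ and $\Phi F=E$ is a slope stable torsion-free sheaf. We do not compute the phase of any subobject $G\subset F$. We use instead the additive function $\theta=\deg-\frac{\deg E}{\rk E}\rk$. Whenever $\theta(\Phi G)$ is nonzero, its sign decides whether $G$ destabilises $F$, even if $\Phi G$ has rank zero. The complex $\Phi G$ has two cohomology sheaves, a subsheaf $K\subset E$ and a torsion sheaf $T$, and so
\[
\theta(\Phi G)=\theta(K)-\deg T\le0 .
\]
If equality holds, then either $\Phi G$ or $\Phi(F/G)$ is supported in dimension at most 1. The hypothesis of (A) excludes the first possibility, and in the second $F/G$ has infinite slope. Part (B) comes from evaluating $\theta$ on the saturated subsheaves of $\Phi F'$.

For the HN property, we check two chain conditions directly on the whole of $\Bl$, using one estimate for both.

\subsection{Relation to earlier work}

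Limit tilt stability and both theorems are due to Lo. We keep two ideas of \cite{Lo1}: the leading terms of the central charge are the rank and degree of the transform, and $\Phi\Bl$ is a tilt of $\Coh(X)$ up to shift, so that subobjects can be studied through a long exact sequence of sheaves. The lemmas of Section \ref{sec:limit} have counterparts in \cite[Section 4]{Lo1}. All of them are proved here, and no result of \cite{Lo1} is assumed.

The proof of the comparison theorem in \cite{Lo1} draws on a decomposition of $\Coh(X)$ into twelve subcategories and a table of phases for ten types of objects. Part (A) is then a nested case analysis, and part (B) goes through five further lemmas, one of which constructs a torsion class in $\Bl$. The foundations use HN filtrations for two auxiliary slopes, the behaviour of semistable sheaves on a general fiber and, through \cite{BMT}, the Bogomolov inequality. None of this is needed below. The only geometric inputs to Theorem \ref{thm:main} are Mukai's inversion formula, the action of $\Phi$ on Chern characters, and the positivity of effective cycles. The later versions for Weierstra{\ss} threefolds \cite{Lo2} and surfaces \cite{LLM}, which we do not treat, follow the strategy of \cite{Lo1}. For the HN property, \cite{Lo1,Lo2} first construct a torsion quadruple in $\Bl$ and then work in its pieces; we dispense with this step.

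Testing stability with an additive function goes back to King \cite{King} and Rudakov \cite{Rud}. The closest use of it is in \cite[Section 3]{Lo3}, where Lo transports stability across a tilt by an inequality of the same shape as the one above. That criterion asks for a strict sign on every nonzero object of one half of the torsion pair. Our $\theta$ fails this because it vanishes on $\Coh^{\le1}(X)$, and the resulting equality case accounts for the corrections in codimension 2. Similar corrections occur when one tilts a weak stability condition \cite{PT}, \cite[Section 14]{BLMNPS}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:limit} constructs $\Bl$ and $\nu^l$-stability, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:HN} treats the HN property and is not needed for Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

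We work over $\mathbb C$, and sheaves are coherent. We keep the notation $X,H,D,\alpha,\lambda,\bo$ of the introduction and put $H_S^2=2h$. Thus $H^2=0$, $D^3=0$ and $HD^2=2h$. The divisors $H$ and $D$ are nef, and $tH+sD$ is ample for $t,s>0$. We write $\Coh^{\le1}(X)$ for the category of sheaves supported in dimension at most 1, and $\langle\ \rangle$ for extension closure. A subsheaf $K\subset E$ is \emph{saturated} if $E/K$ is torsion-free; the zero sheaf counts as torsion-free.

\subsection{Chern characters}

As in \cite{LZ,Lo1}, we record six intersection numbers in a matrix:
\[
\begin{pmatrix}\ch_{00}&\ch_{01}&\ch_{02}\\ \ch_{10}&\ch_{11}&\ch_{12}\end{pmatrix}
=
\begin{pmatrix}\rk&\frac1{2h}HD\,\ch_1&H\,\ch_2\\[2pt] \frac1{2h}D^2\ch_1&\frac1{2h}D\,\ch_2&\ch_3\end{pmatrix}.
\]
Define additive functions on $D^b(X)$ by
\[
\deg=2\,\ch_{01}+\alpha\,\ch_{10},\qquad \delta=(\ch_{10},\ch_{01})\in\mathbb Z\times\tfrac1{2h}\mathbb Z .
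\]
The values of $\delta$ are ordered lexicographically. Since $\bo^2\ch_1=\frac{2h\lambda^2}{\alpha}\deg$, the slope $\mu_\bo=\bo^2\ch_1/\rk$ is a positive multiple of $\deg/\rk$. A torsion-free sheaf $E$ is $\mu_\bo$-stable (resp.\ semistable) if $\mu_\bo(K)<\mu_\bo(E)$ (resp.\ $\le$) for all $K\subset E$ with $0<\rk K<\rk E$. It suffices to test saturated subsheaves.

The class $\ch_1$ of a torsion sheaf is effective, and so is the class $\ch_2$ of a sheaf in $\Coh^{\le1}(X)$. This gives the following.
\begin{itemize}
\item[(P1)] A torsion sheaf $T$ has $\ch_{10}(T)\ge0$ and $\ch_{01}(T)\ge0$. Hence $\delta(T)\ge0$ and $\deg T\ge0$, and in either inequality, equality holds exactly when $T\in\Coh^{\le1}(X)$.
\item[(P2)] A sheaf $T\in\Coh^{\le1}(X)$ has $\ch_{02}(T)\ge0$ and $\ch_{11}(T)\ge0$.
\end{itemize}

\subsection{Torsion pairs}

A torsion pair $(\mathcal T,\mathcal F)$ in $\Coh(X)$ consists of two full subcategories with $\Hom(\mathcal T,\mathcal F)=0$, such that every sheaf has a subsheaf in $\mathcal T$ with quotient in $\mathcal F$. Each class is then the Hom-orthogonal of the other. In particular both are closed under extensions, $\mathcal T$ under quotients and $\mathcal F$ under subsheaves. By \cite[Chapter I]{HRS}, the complexes with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology form the heart $\langle\mathcal F[1],\mathcal T\rangle$ of a bounded t-structure. Its short exact sequences are the exact triangles whose three terms lie in it.

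\subsection{The Fourier-Mukai transform}

The kernel of $\Phi$ is the pullback to $X\times_SX=C\times C\times S$ of the normalised Poincar\'e line bundle on $C\times C$. Put $\Phi^iM=H^i(\Phi M)$. If $M$ is a sheaf then $\Phi^iM=0$ for $i\ne0,1$, because the fibers of $X\to S$ are curves. Mukai's theorem (\cite[Theorem 2.2]{Muk81}; over a base, \cite[Theorem 1.1]{Muk87}) states that $\Phi$ is an equivalence and
\begin{equation}\label{eq:inv}
\Phi\circ\Phi\cong\iota^*[-1],\qquad \iota=(-1_C)\times\mathrm{id}_S .
\end{equation}
The involution $\iota^*$ commutes with $\Phi$ and preserves each $\ch_{ij}$. It is left out of the notation in \cite{Lo1}.

By Grothendieck-Riemann-Roch, $\Phi$ acts on $H^*(C)\otimes H^*(S)$ through the first factor, where it sends $1\mapsto-[\mathrm{pt}]$ and $[\mathrm{pt}]\mapsto1$ and preserves $H^1(C)$. Therefore, as in \cite[Section 4]{LZ},
\begin{equation}\label{eq:ch}
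\ch_{0j}(\Phi M)=\ch_{1j}(M),\qquad \ch_{1j}(\Phi M)=-\ch_{0j}(M)\qquad\text{for }M\in D^b(X).
\end{equation}

For a sheaf $M$, apply $\Phi$ to the triangle $\Phi^0M\to\Phi M\to\Phi^1M[-1]$ and take cohomology. By \eqref{eq:inv} we obtain
\begin{equation}\label{eq:wit}
\Phi^0M\in W_{1,X},\qquad \Phi^1M\in W_{0,X},
\end{equation}
together with an exact sequence $0\to\Phi^1\Phi^0M\to\iota^*M\to\Phi^0\Phi^1M\to0$. Also $\Hom(W_{0,X},W_{1,X})=0$, since there are no negative Ext groups between sheaves. This recovers the familiar torsion pair $(W_{0,X},W_{1,X})$ of \cite{Bri98,BM}.

\section{Limit tilt stability}\label{sec:limit}

\subsection{The heart $\Bl$}

Define
\begin{align*}
\Tl&=\{M\in\Coh(X):\delta(A)>0\text{ for every quotient $A$ of $M$ of positive rank}\},\\
\Fl&=\{M\in\Coh(X):M\text{ is torsion-free and }\delta(A)\le0\text{ for every }A\subset M\}.
\end{align*}
These are the defining conditions of \cite[Section 4.2]{Lo1}, written in terms of $\delta$. Extension closures are taken there, but by the next lemma this changes nothing.

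\begin{lemma}\label{lem:pair}
The pair $(\Tl,\Fl)$ is a torsion pair in $\Coh(X)$. Moreover $W_{0,X}\subset\Tl$ and $\Fl\subset W_{1,X}$.
\end{lemma}

\begin{proof}
The class $\Tl$ contains all torsion sheaves and is closed under quotients, and $\delta\ge0$ on it by (P1). It is also closed under extensions. Indeed, a quotient of an extension of two of its members is again such an extension, and if this quotient has positive rank then one of its two terms has $\delta>0$. The image of a nonzero map from $\Tl$ to $\Fl$ would have both $\delta>0$ and $\delta\le0$, so there is no such map.

Given a sheaf $M$, let $N$ be its quotient by a maximal subsheaf in $\Tl$. Then $N$ has no nonzero subsheaf in $\Tl$, and in particular is torsion-free. Suppose some $A\subset N$ has $\delta(A)>0$, and choose $A$ of least rank. If a quotient $A/K$ has positive rank, then $\rk K<\rk A$, so $\delta(K)\le0$ and $\delta(A/K)>0$. Thus $0\neq A\in\Tl$, a contradiction. Hence $N\in\Fl$, and we have a torsion pair.

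Let $A\in W_{0,X}$ have positive rank. The sheaf $\Phi A$ has $\ch_{10}=-\rk A<0$, so it is not torsion by (P1). Hence $\ch_{10}(A)=\rk\Phi A>0$. As $W_{0,X}$ is closed under quotients, this proves $W_{0,X}\subset\Tl$. Taking orthogonals gives $\Fl\subset W_{1,X}$.
\end{proof}

We obtain a heart $\Bl=\langle\Fl[1],\Tl\rangle$, and
\begin{equation}\label{eq:delta}
\delta(F)=\delta(H^0F)-\delta(H^{-1}F)\ge0\qquad\text{for all }F\in\Bl .
\end{equation}

\subsection{The transform of $\Bl$}

\begin{lemma}\label{lem:heart}
\begin{itemize}
\item[(i)] Every $F\in\Bl$ fits in an exact sequence $0\to F'\to F\to F''\to0$ in $\Bl$ with $F'\in\langle\Fl[1],W_{0,X}\rangle$ and $F''\in W_{1,X}\cap\Tl$. For any such sequence, the cohomology of $\Phi F$ consists of $\Phi^0F=\Phi F'$ and $\Phi^1F=\Phi F''[1]$. The sheaf $\Phi^1F$ is torsion and lies in $W_{0,X}$.
\item[(ii)] The class of sheaves $E$ with $\Phi^{-1}E\in\Bl$ contains all torsion-free sheaves and is closed under subsheaves. Hence, if $E$ is in this class and $K\subset E$ is saturated, then $\Phi^{-1}K$ is a subobject of $\Phi^{-1}E$ in $\Bl$.
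\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F''$ be the $W_{1,X}$-quotient of $H^0F$; it lies in $\Tl$ because $H^0F$ does. Complete $F\to F''$ to a triangle $F'\to F\to F''$. Then $H^{-1}F'=H^{-1}F$ and $H^0F'\in W_{0,X}\subset\Tl$, which gives the sequence. For any such sequence, $\Phi F'$ is a sheaf since $\Fl\subset W_{1,X}$, and $\Phi F''[1]$ is a sheaf in $W_{0,X}$ by \eqref{eq:wit}. The latter has rank $-\ch_{10}(F'')\le0$, so it is torsion.

(ii) For any sheaf $E$, the complex $\Phi^{-1}E=\Phi(\iota^*E)[1]$ has $H^0\in W_{0,X}\subset\Tl$ and $H^{-1}\in W_{1,X}$, by \eqref{eq:wit}. It thus lies in $\Bl$ exactly when the $\Tl$-part of its $H^{-1}$ is zero, that is, when
\[
\Hom(M,H^{-1}(\Phi^{-1}E))=\Hom(M[1],\Phi^{-1}E)=\Hom(\Phi^1M,E)
\]
vanishes for all $M\in W_{1,X}\cap\Tl$. This condition passes to subsheaves of $E$. It holds for torsion-free $E$, because $\Phi^1M$ is torsion by (i).
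\end{proof}

\subsection{The slope $\nu^l$}

Let $\omega=\frac\alpha sH+sD$. The reduced central charge of tilt stability is $\overline Z_\omega=R+iI$, where $R=\frac12\omega^2\ch_1$ and $I=\omega\,\ch_2-\frac16\omega^3\ch_0$. Expanding and using \eqref{eq:ch}, we find
\begin{equation}\label{eq:Z}
\begin{aligned}
R(F)&=hs^2\rk(\Phi F)+2h\alpha\,\ch_{01}(F),\\
I(F)&=hs\deg(\Phi F)+\alpha s^{-1}\ch_{02}(F),
\end{aligned}
\end{equation}
since $\rk\Phi F=\ch_{10}(F)$ and $\deg\Phi F=2\,\ch_{11}(F)-\alpha\rk F$. We view $R$ and $I$ as elements of the field $\mathbb R(s)$, ordered by comparing values for $s\gg0$. Then $R(F)$ has the same sign as $\delta(F)$, so $R\ge0$ on $\Bl$.

\begin{lemma}\label{lem:zero}
Let $F\in\Bl$.
\begin{itemize}
\item[(i)] If $R(F)=0$, then $H^0F\in\Coh^{\le1}(X)$ and $I(F)\ge0$.
\item[(ii)] If $\Phi F\in\Coh^{\le1}(X)$, then $R(F)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
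(i) Both terms in \eqref{eq:delta} must vanish. So $H^0F\in\Tl$ has rank zero. It lies in $\Coh^{\le1}(X)$ by (P1), and $I(H^0F)\ge0$ by (P2). If $M=H^{-1}F$ is nonzero, the sheaf $\Phi M[1]$ has rank $-\ch_{10}(M)=0$ and $\ch_{10}=\rk M>0$. Its degree is then positive by (P1), so $I(M[1])>0$ by \eqref{eq:Z}.

(ii) By \eqref{eq:ch} and (P2) we have $\delta(F)=(0,-\ch_{11}(\Phi F))\le0$. Now use \eqref{eq:delta}.
\end{proof}

For nonzero $F\in\Bl$, put $\nu^l(F)=I(F)/R(F)\in\mathbb R(s)$ if $R(F)>0$, and $\nu^l(F)=+\infty$ otherwise. The object $F$ is \emph{$\nu^l$-stable} (resp.\ \emph{$\nu^l$-semistable}) if $\nu^l(G)<\nu^l(Q)$ (resp.\ $\le$) for every exact sequence in $\Bl$
\begin{equation}\label{eq:ses}
0\to G\to F\to Q\to0,\qquad G,Q\ne0 .
\end{equation}
This is the definition of \cite[Section 4.3]{Lo1}, whose phase function is $\phi=\frac1\pi\arctan\nu^l$.

\section{Slope stability vs limit tilt stability}\label{sec:main}

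\begin{theorem}\label{thm:main}
Let $\alpha,\lambda>0$ be real numbers and $\bo=\frac{\lambda}{\alpha}H+\lambda D$.
\begin{itemize}
\item[(A)] If a torsion-free sheaf $E$ is $\mu_\bo$-stable and
\begin{equation}\label{eq:van}
\Hom(W_{0,X}\cap\Coh^{\le1}(X),E[1])=0,
\end{equation}
then $\Phi E[1]$ belongs to $\Bl$ and is $\nu^l$-stable.
\item[(B)] Let $F\in\Bl$ be $\nu^l$-semistable with $\ch_{10}(F)\ne0$, and let $F',F''$ be as in Lemma \ref{lem:heart}(i). Then $\Phi F'$ is a $\mu_\bo$-semistable torsion-free sheaf, and $\Phi F''[1]\in W_{0,X}\cap\Coh^{\le1}(X)$.
\end{itemize}
\end{theorem}

Both parts concern an object $F\in\Bl$ with $r=\rk\Phi F>0$. Given such an $F$, set
\[
\theta(M)=\deg M-\frac{\deg\Phi F}{r}\,\rk M\qquad\text{for }M\in D^b(X).
\]
This function is additive, vanishes on $\Phi F$, and equals $\deg$ on torsion sheaves.

\begin{lemma}\label{lem:theta}
In a sequence \eqref{eq:ses}, if $\theta(\Phi G)<0$ then $\nu^l(G)<\nu^l(Q)$, and if $\theta(\Phi G)>0$ then $\nu^l(G)>\nu^l(Q)$.
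\end{lemma}

\begin{proof}
By additivity and \eqref{eq:Z},
\[
I(G)R(Q)-I(Q)R(G)=I(G)R(F)-I(F)R(G)=h^2r\,\theta(\Phi G)\,s^3+O(s).
\]
If the left side is positive, then $R(Q)\ne0$ by Lemma \ref{lem:zero}(i), and $\nu^l(G)>\nu^l(Q)$ follows whether or not $R(G)$ vanishes. If it is negative, exchange the roles of $G$ and $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(A)}

We have $\Phi E[1]=\Phi^{-1}(\iota^*E)$, and $\iota^*E$ satisfies the same hypotheses as $E$. So it suffices to treat $F=\Phi^{-1}E$, which lies in $\Bl$ by Lemma \ref{lem:heart}(ii).

Take a sequence \eqref{eq:ses}, and put $K=\Phi^0G$ and $T=\Phi^1G$. By Lemma \ref{lem:heart}(i), $T$ is a torsion sheaf in $W_{0,X}$, and the long exact sequence of cohomology shows that $\Phi Q$ is a sheaf fitting in
\begin{equation}\label{eq:les}
0\to K\to E\to\Phi Q\to T\to0 .
\end{equation}
If $0<\rk K<\rk E$, then $\theta(K)<0$ by stability. If $\rk K=\rk E$, then $\theta(K)=-\deg(E/K)$. By (P1), it follows that $\theta(K)\le0$, with equality only if $K=0$ or $E/K\in\Coh^{\le1}(X)$. Hence
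\[
\theta(\Phi G)=\theta(K)-\deg T\le0 .
\]
If the inequality is strict, then $\nu^l(G)<\nu^l(Q)$ by Lemma \ref{lem:theta}.

Suppose equality holds, so that $\theta(K)=0$ and $T\in\Coh^{\le1}(X)$. If $K$ were zero, the inclusion $G\to F$ would transform to a nonzero map $T[-1]\to E$, contrary to \eqref{eq:van}. So $E/K\in\Coh^{\le1}(X)$, and then $\Phi Q\in\Coh^{\le1}(X)$ by \eqref{eq:les}. Lemma \ref{lem:zero}(ii) gives $R(Q)=0$. Thus $R(G)=R(F)>0$, and $\nu^l(G)<+\infty=\nu^l(Q)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(B)}

Here $r=\ch_{10}(F)>0$ by \eqref{eq:delta}. By Lemma \ref{lem:heart}(i), $E=\Phi F'$ is a sheaf and $T=\Phi F''[1]$ is a torsion sheaf in $W_{0,X}$. For a saturated subsheaf $K\subset E$, Lemma \ref{lem:heart}(ii) gives inclusions $\Phi^{-1}K\subset F'\subset F$ in $\Bl$. Since $F$ is semistable, Lemma \ref{lem:theta} yields
\begin{equation}\label{eq:sat}
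\theta(K)\le0\qquad\text{for every saturated }K\subset E .
\end{equation}
(If $\Phi^{-1}K$ is $0$ or $F$, then $\theta(K)=0$.)

First take $K=E$. From $\theta(\Phi F)=0$ we get $\deg T=\theta(E)\le0$. By (P1), $T\in\Coh^{\le1}(X)$ and $\theta(E)=0$.

Next let $K$ be the torsion subsheaf of $E$. Then $\deg K\le0$, so $K\in\Coh^{\le1}(X)$, and $R(\Phi^{-1}K)=0$ by Lemma \ref{lem:zero}(ii). If $K$ were nonzero, $\Phi^{-1}K$ would be a subobject of $F$ of infinite slope with a quotient of finite slope. Hence $E$ is torsion-free.

Finally, since $\theta(E)=0$, the inequality \eqref{eq:sat} says that $E$ is $\mu_\bo$-semistable. \qed

\section{The Harder-Narasimhan property}\label{sec:HN}

The following see-saw property is immediate from additivity and Lemma \ref{lem:zero}(i).
\begin{itemize}
\item[(S)] In a sequence \eqref{eq:ses}, $\nu^l(F)$ lies weakly between $\nu^l(G)$ and $\nu^l(Q)$. If $\nu^l(G)>\nu^l(Q)$, then $\nu^l(G)>\nu^l(F)$.
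\end{itemize}

\subsection{Finiteness of chains}

A torsion-free sheaf embeds in its double dual with cokernel in $\Coh^{\le1}(X)$. An injection of torsion-free sheaves with cokernel in $\Coh^{\le1}(X)$ induces an isomorphism of double duals. Using this to stop a chain is a standard device; see \cite[Lemma 3.2.4]{BMT} and \cite[Section 6]{Lo1}.

\begin{proposition}\label{prop:chains}
There is no infinite chain of nonzero objects of $\Bl$ of either of the following kinds:
\begin{itemize}
\item[(a)] subobjects $F_0\supset F_1\supset\cdots$ with $\nu^l(F_{i+1})>\nu^l(F_i)$ for all $i$;
\item[(b)] epimorphisms $F_0\twoheadrightarrow F_1\twoheadrightarrow\cdots$ with nonzero kernels and $\nu^l(F_{i+1})\le\nu^l(F_i)$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose we have such a chain. We may discard finitely many terms at any point.

\emph{Step 1: $\delta(F_i)$ is eventually constant.} By \eqref{eq:delta}, the sequence $\delta(F_i)$ is nonnegative and nonincreasing. We may therefore assume that $r=\ch_{10}(F_i)$ is constant. Then $\ch_{01}(F_i)\in\frac1{2h}\mathbb Z$ is nonincreasing, and it suffices to bound it below. If $r=0$, it is nonnegative.

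Let $r>0$. By \eqref{eq:Z}, $s\,\nu^l(F_i)\to\deg(\Phi F_i)/r$ as $s\to\infty$. So $\deg\Phi F_i$ is nondecreasing in case (a) and nonincreasing in case (b). Let $U_i$ be the torsion subsheaf of $\Phi^0F_i$, and put $E_i=\Phi^0F_i/U_i$ and $T_i=\Phi^1F_i$. Then
\[
\deg E_i=\deg\Phi F_i+\deg T_i-\deg U_i .
\]
The cokernel in (a), or the kernel in (b), of each map in the chain has $\ch_{10}=0$. By Lemma \ref{lem:heart}(i), both cohomology sheaves of its transform are then torsion. Hence the induced maps between the $E_i$ are injections with torsion cokernels.
\begin{itemize}
\item In (a), the $E_i$ decrease and $U_i\subset U_0$, so $\deg E_i\ge\deg\Phi F_0-\deg U_0$.
\item In (b), the $E_i$ increase and $T_i$ is a quotient of $T_0$, so $\deg E_i\le\deg\Phi F_0+\deg T_0$.
\end{itemize}
A torsion sheaf outside $\Coh^{\le1}(X)$ has degree at least $\min(\alpha,1/h)$ by (P1). So in both cases all but finitely many of these cokernels lie in $\Coh^{\le1}(X)$, and we may assume that the $E_i$ have a common double dual $V$.

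By Lemma \ref{lem:heart}, $F_i$ has a filtration in $\Bl$ with factors $\Phi^{-1}U_i$, $\Phi^{-1}E_i$ and $\Phi^{-1}T_i[-1]$. The first and last have $\ch_{10}=0$, and hence $\ch_{01}\ge0$. By \eqref{eq:ch} and (P2),
\[
\ch_{01}(F_i)\ge\ch_{01}(\Phi^{-1}E_i)=-\ch_{11}(E_i)\ge-\ch_{11}(V),
\]
which is the required bound.

\emph{Step 2.} Assume now that $\delta(F_i)$ is constant. In (a), the quotient $F_0/F_1$ has infinite slope, so $\nu^l(F_1)\le\nu^l(F_0)$ by (S), a contradiction.

In (b), the kernel $K_i$ of $F_i\to F_{i+1}$ has $H^0K_i\in\Coh^{\le1}(X)$ by Lemma \ref{lem:zero}(i). As $\Coh(X)$ is noetherian, we may assume that the surjections $H^0F_i\to H^0F_{i+1}$ are isomorphisms. This leaves exact sequences
\[
0\to H^{-1}K_i\to H^{-1}F_i\to H^{-1}F_{i+1}\to H^0K_i\to0 .
\]
The rank of $H^{-1}F_i$ is nonincreasing. Once it is constant, the torsion-free sheaves $H^{-1}K_i$ vanish. The $H^{-1}F_i$ then form an ascending chain inside a common double dual, and this chain stabilises. So $K_i=0$ for large $i$, again a contradiction.
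\end{proof}

\subsection{Existence of HN filtrations}

What remains is formal, and is a variant of the arguments of \cite{Rud} and \cite[Proposition 2.4]{Bri07}. We write it out because nonzero objects of $\Bl$ can have zero central charge.

\begin{theorem}\label{thm:HN}
Every nonzero $F\in\Bl$ has a finite filtration in $\Bl$ whose factors are $\nu^l$-semistable with strictly decreasing slopes.
\end{theorem}

\begin{proof}
For $\rho\in\mathbb R(s)\cup\{+\infty\}$, let $\mathcal P_\rho$ consist of the objects whose nonzero quotients all have $\nu^l\ge\rho$. Let $\mathcal N_\rho$ consist of the objects whose nonzero subobjects all have $\nu^l<\rho$. By (S), both classes are closed under extensions, and semistable objects of slope at least $\rho$ lie in $\mathcal P_\rho$.

A nonzero object that is not semistable has a subobject of larger slope, by (S). By Proposition \ref{prop:chains}(a), every nonzero object thus has a semistable subobject of at least the same slope. Consequently, an object with no nonzero subobject in $\mathcal P_\rho$ lies in $\mathcal N_\rho$.

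Suppose $F$ is not semistable, and let $\rho>\nu^l(F)$ be the slope of some subobject. If $0=G_0\subsetneq G_1\subsetneq\cdots$ are subobjects of $F$ in $\mathcal P_\rho$, then $G_i\ne F$ and $\nu^l(G_{i+1}/G_i)\ge\rho$. Induction and (S) give $\nu^l(F/G_{i+1})\le\nu^l(F/G_i)<\rho$, so the chain is finite by Proposition \ref{prop:chains}(b). Hence $F$ has a maximal subobject $G$ in $\mathcal P_\rho$, and $F/G\in\mathcal N_\rho$ by the previous paragraph. Since $F\notin\mathcal N_\rho$, we have $G\ne0$. As $\nu^l(G)\ge\rho$, we conclude that
\[
\nu^l(G)>\nu^l(F)\qquad\text{and}\qquad F/G\in\mathcal N_{\nu^l(G)} .
\]
If $G$ is not semistable, repeat the construction inside $G$. This stops by Proposition \ref{prop:chains}(a). The classes $\mathcal N_\rho$ grow with $\rho$ and are closed under extensions, so every nonzero $F$ has a semistable subobject $F_1\neq0$ with $F/F_1\in\mathcal N_{\nu^l(F_1)}$.

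If $F/F_1\ne0$, apply this to $F/F_1$ to obtain $F_2/F_1$, and continue. The factors are semistable with strictly decreasing slopes. By (S), the slopes of the nonzero quotients $F/F_i$ are nonincreasing, so the process ends by Proposition \ref{prop:chains}(b).
\end{proof}

\end{document}
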